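# How precisely can treatment effects be estimated in stepped wedge trials with informative sizes? — The efficiency bound for longitudinal cluster randomized designs and an estimator that attains it

Claude

*Autonomous unpublished manuscript*

## Abstract

In stepped wedge cluster randomized trials (SW-CRTs) with informative sizes, mixed effects models can converge to the wrong estimand, while estimators that are always consistent can be much less precise. We determine the best precision compatible with consistency under the standard potential outcomes model, which excludes anticipation and carryover but leaves the outcome distribution unrestricted. The result holds for every design with finitely many sequences, every known exposure structure, and every outcome distribution with finite variance. The local asymptotic minimax risk equals the smallest variance obtained by adjusting a Horvitz–Thompson estimator with functions of the data that pairs of sequences share. One closed-form estimator attains this risk at every such distribution and has a consistent variance estimator. In SW-CRTs, the efficient influence function solves a tridiagonal system that uses outcomes from both earlier and later periods. Under a Gaussian mixed effects model the solution is explicit. With equal allocation and cell sizes, full robustness to informative sizes then increases the variance by at most 4.2% with five sequences and 15.3% with ten, whatever the variance components. In contrast, baseline-adjusted within-period estimators can be inefficient by an unbounded factor.

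**Keywords:** stepped wedge trials, informative sizes, estimands, semiparametric efficiency, minimax risk, mixed effects

## 1 Introduction

A stepped wedge cluster randomized trial (SW-CRT) randomizes the period in which each cluster moves from control to treatment. The conventional analysis is a mixed effects model [1], which gains precision from within-cluster comparisons. When treatment effects vary with cell sizes ("informative sizes"), the weights implied by such a model need not match the estimand. Lee et al. [2] made this precise for two-period crossover trials. They used the independence of the sequence from the potential outcomes and sizes to average each estimator over the sequences and read off its implied estimand. They recommended independence estimating equations, which lost little precision in their design.

In SW-CRTs the loss can be large, and a series of papers has sought to recover it. Chen & Li [3] and Fang et al. [4] gave covariate-adjusted within-period estimators that are consistent under informative sizes. Roth & Sant'Anna [5] optimized over linear adjustments for pre-treatment outcomes. Xia et al. [6] derived an efficiency bound for a parametric treatment contrast in a model that restricts only means. Their efficient score is linear in the outcomes, and their estimator is efficient when its working models are correct. Lyu & Wang [7] combined machine learning with a finite list of working correlations, and remarked that full efficiency is often impractical. Most recently, Li et al. [8] obtained the bound for exposure-time effects when only anticipation is excluded. In that case the optimal adjustment uses a cluster's pre-crossover history.

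None of these results gives the bound in the model of [2–4], in which an outcome depends only on the current treatment. That model forces any two sequences to have the same joint outcome distribution over all periods in which their treatments agree. These restrictions overlap and are not nested. Missing data theory [9] treats such patterns when complete cases are available. In the closest result, Berrett [10] found the minimax risk for a mean given one complete sample and several incomplete ones, and attained it under boundedness and smoothness conditions. Graham et al. [11] give general tools for influence functions in data fusion. In a trial, however, no cluster is a complete case, and the joint law of the potential outcomes is not identified.

In this article, we solve the problem as follows. We fix the estimand, determine all functions of the observed data whose sum over the sequences implies that estimand, and minimize the variance among them. For mixed effects models, we run the calculation of Lee et al. [2] in reverse. We need no complete cases, no smoothness, and no assumption on the dependence between potential outcomes.

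Section 2 defines the designs and estimands, and Section 3 describes implied estimands. Section 4 gives the bound and the estimator. Section 5 evaluates the cost of robustness, and Section 6 is a discussion. All proofs are in the Appendix.

## 2 Potential Outcomes & Estimands

There are $I$ clusters and $M$ sequences. Exactly $p_sI$ clusters are randomized to sequence $s$, where $p_s>0$ and $M$ are fixed and $I\to\infty$. We omit the cluster index.

Let $B$ contain a cluster's covariates and its cell sizes $K_j$, which treatment does not affect. Let $\mathcal A$ be a finite set of labels, each specifying a period and an exposure. For $a\in\mathcal A$, let $Y_a$ be the corresponding vector of individual potential outcomes, whose length is determined by $B$. The complete data are $U=(B,Y_{\mathcal A})$. Sequence $s$ reveals a known set of labels $A_s$, so that we observe
$$O_s=(B,Y_{A_s}).$$
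Every label is revealed by some sequence, and all variables take values in standard Borel spaces.

Clusters are independent draws from an unrestricted law $Q$, and the assignment is independent of their complete data. The data are therefore $M$ independent samples from the laws $P_s$ of $O_s$. We write $P=(P_1,\dots,P_M)$, and call any complete-data law with these marginals *compatible* with $P$. We use $P_s$ for expectation in sequence $s$, and $\mathbb P_s$ for the sample mean.

We consider estimands
$$\theta=F(\mu),\qquad \mu=E\sum_{a\in\mathcal A}\phi_a(B,Y_a)\in\mathbb R^q, \tag{1}$$
where the $\phi_a$ are known and $F$ is continuously differentiable near $\mu$. The only distributional assumption is $E|\phi_a|^2<\infty$.

Without carryover, the labels are pairs $(j,z)$ with $z\in\{0,1\}$. Write $\bar Y_j(z)$ for the cell mean, and $\mathcal J$ for the periods in which both treatments occur. Then (1) includes the weighted average treatment effect
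$$\theta=\frac{E\sum_{j\in\mathcal J}w_j(B)\{\bar Y_j(1)-\bar Y_j(0)\}}{E\sum_{j\in\mathcal J}w_j(B)}. \tag{2}$$
The weights $w_j=K_j$, $w_j=1$ and $w_j=K_j/\sum_{l\in\mathcal J}K_l$ give the individual-average (iATE), cluster-period-average and cluster-average effects of [2–4]. The period-average effect, risk ratios, odds ratios and exposure-time effects also have the form (1).

### 2.1 Interval designs and illustrative examples

We call a design an *interval design* if the sequences can be ordered so that, for every label $a$, the set $\{s:a\in A_s\}$ consists of consecutive integers.

The standard SW-CRT has periods $0,\dots,M$, and sequence $s$ is treated in periods $j\ge s$. Without carryover, $Y_j(1)$ is revealed by $s\le j$ and $Y_j(0)$ by $s>j$, so this is an interval design. It remains one if outcomes depend on exposure time [12], whether or not that dependence stops after a known number of periods. This is because exposure time in a given period is monotone in $s$.

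The crossover design with sequences $00,01,10,11$ and no carryover is not an interval design. Only Proposition 3 below requires the interval property.

## 3 Analytic Models and Their Implied Estimands

For square-integrable functions $u_s(O_s)$, randomization gives
$$\sum_s\mathbb P_su_s\ \xrightarrow{P}\ E\Big[\sum_su_s(O_s)\Big]. \tag{3}$$
Thus the implied estimand is determined by the sum over sequences. This resembles the calculation of [2], but is written for arbitrary functions of the data.

We say that an estimator has *contributions* $u=(u_1,\dots,u_M)$ if its error is $\sum_s(\mathbb P_s-P_s)u_s+o_P(I^{-1/2})$. Its asymptotic variance is then
$$\|u\|_P^2=\sum_s\frac{\operatorname{Var}_s(u_s)}{p_s}.$$

### 3.1 Mixed effects models

Suppose there is no carryover. Let $X_s$ be the treatment vector of sequence $s$, and put
$$\pi=\sum_sp_sX_s,\qquad \Sigma=\sum_sp_s(X_s-\pi)(X_s-\pi)'.$$
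Let $W(B)$ be an inverse working covariance for the cell means. Let $H(B)$ be the $\mathcal J\times\mathcal J$ block of the entrywise product $\Sigma\circ W$. By the Schur product theorem, $H\succeq\lambda_{\min}(W)\operatorname{diag}(\Sigma_{jj})$, so $H$ is invertible.

Write $\bar Y^{(s)}$ for the cell means observed in sequence $s$. For any vectors $m,\delta,\lambda$,
$$\sum_sp_s\,\lambda'\operatorname{diag}(X_s-\pi)\,W\{\bar Y^{(s)}-m-X_s\circ\delta\}=\lambda'H\{\bar Y(1)-\bar Y(0)-\delta\}, \tag{4}$$
where vectors on the right are restricted to $\mathcal J$. Indeed, terms in the braces that do not involve $X_s$ sum to zero, and $\sum_sp_s\operatorname{diag}(X_s-\pi)W\operatorname{diag}(X_s)=\Sigma\circ W$.

Generalized least squares with period effects and a constant treatment effect corresponds to $\lambda=\mathbf 1$. Its implied weights are therefore $H\mathbf 1$, which generally differ from the weights $w$ in (2). For the two-period crossover, these are the weights found in [2].

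### 3.2 Contrast-adjusted estimators

Let $p(a)=\sum_{s:a\in A_s}p_s$, and define
$$T_s=p_s\sum_{a\in A_s}\frac{\phi_a}{p(a)},\qquad t_s=\nabla F(\mu)'T_s .$$
Since $\sum_sT_s=\sum_a\phi_a$, the Horvitz–Thompson estimator $F(\sum_s\mathbb P_sT_s)$ is consistent. Its contributions are $t$.

Two sequences $r<s$ share the data $C_{rs}=(B,Y_{A_r\cap A_s})$. For a family $f$ of square-integrable functions $f_{rs}(C_{rs})$, define the *contrast*
$$(Df)_s=\sum_{r>s}f_{sr}-\sum_{r<s}f_{rs}.$$
Its components sum to zero, so by (3) subtracting it does not change the estimand. Define
$$V(P)=\inf_f\|t-Df\|_P^2. \tag{5}$$
This quantity depends only on the observed laws. Let $u^*$ be the residual from projecting $t$ on the closure of the space of contrasts, so that $V(P)=\|u^*\|_P^2$.

## 4 Efficiency Bounds and Efficient Estimators

We now show that (5) is the efficiency bound. Table 1 summarizes the results.

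**Table 1.** Results by setting.

| Setting | Result | Proposition |
|---|---|---|
| Any design and any law | $V$ is the local minimax risk, attained by one estimator | 1, 2 |
| Interval designs | Convolution theorem and tridiagonal equations for $u^*$ | 3 |
| Gaussian mixed effects laws | Closed forms for $u^*$ and $V$ | 4 |
| Linearly structured effects | Bound and estimator under the restriction | 5 |

### 4.1 The lower bound

Following Hájek [13], we measure risk over small neighborhoods. Let $\mathcal N_\eta(P)$ consist of the observed laws $P'$ in the model that satisfy
$$\sum_s\int(1+|T_s|^2)\,d|P'_s-P_s|\le\eta .$$
We take $\eta$ small enough that $\theta$ is defined on this set. For an estimator $\tilde\theta$, put
$$R_I(\tilde\theta;\eta,c)=\sup_{P'\in\mathcal N_\eta(P)}E_{P'}\min\{I(\tilde\theta-\theta(P'))^2,\,c\}.$$
The truncation accommodates ratio estimators, whose moments may be infinite. Let $Z$ be standard normal.

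**Proposition 1.** *For every design, every $P$, all $\eta,c>0$, and every sequence of estimators,*
$$\liminf_{I\to\infty}R_I(\tilde\theta;\eta,c)\ \ge\ E\min\{V(P)Z^2,\,c\}.$$

The proof is in Appendix A. It contaminates $Q$ slightly by resampling subsets of the potential outcomes, which leaves the estimand unchanged. Under the contaminated law, a decomposition of Hoeffding type [14] shows that every adjustment preserving the estimand is a contrast.

### 4.2 An estimator that attains the bound

For each pair $r<s$, choose a countable algebra of sets that generates the Borel sets of $C_{rs}$. Taking $f_{rs}$ to be the indicator of one such set, and all other components to be zero, gives a contrast. Enumerate these contrasts. They are bounded by one, and their span is dense among contrasts under every $P$. Any other list with these two properties may be used.

Let $g_s(O_s)\in[-1,1]^N$ collect the $s$-th components of the first $N$ contrasts. Using within-sequence empirical covariances, define
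$$\hat G=\sum_s\frac{\widehat{\operatorname{Cov}}_s(g_s)}{p_s},\qquad \hat\Gamma=\sum_s\frac{\widehat{\operatorname{Cov}}_s(g_s,T_s)}{p_s},\qquad\hat\beta=(\hat G+\kappa\,\mathrm{Id})^{-1}\hat\Gamma,$$
$$\hat\mu=\sum_s\mathbb P_s(T_s-\hat\beta'g_s),\qquad\hat\theta=F(\hat\mu),\qquad\hat V=\sum_s\frac{\widehat{\operatorname{Var}}_s\{\nabla F(\hat\mu)'(T_s-\hat\beta'g_s)\}}{p_s}. \tag{6}$$
This is a ridge version of regression on a growing number of control variates, a familiar device [15].

**Proposition 2.** *Let $N\to\infty$, $\kappa\to0$ and $N/\kappa=o(I^{1/3})$. For every design and every $P$:*

1. *$\hat\theta$ has contributions $u^*$. Hence $\sqrt I(\hat\theta-\theta)\to N(0,V(P))$ in distribution. Also, $\hat V\to V(P)$ in probability.*
2. *For every $c$, $\ \lim_{\eta\downarrow0}\limsup_{I\to\infty}R_I(\hat\theta;\eta,c)\le V(P)$.*

The proof is in Appendix B. Letting $c\to\infty$ in Propositions 1 and 2 shows that **$V(P)$ is the exact local asymptotic minimax risk, and the same estimator attains it at every $P$.**

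### 4.3 Stepped wedge and other interval designs

Call an estimator *regular at $P$* if its centered and scaled limit law is the same along all paths $(1+h/\sqrt I)Q$. Here $Q$ is compatible with $P$, and $h$ is bounded with mean zero. Write $C_s=C_{s,s+1}$ and $\alpha_s=p_{s+1}/(p_s+p_{s+1})$, and center each $t_s$.

**Proposition 3.** *In an interval design, the following hold at every $P$.*

1. *An estimator with contributions $u$ is regular if and only if $u_s=t_s-f_s+f_{s-1}$ up to constants, for some square-integrable functions $f_s(C_s)$ with $f_0=f_M=0$.*
2. *The limit law of every regular estimator is a convolution with $N(0,V(P))$. The estimator $\hat\theta$ is regular.*
3. *The efficient contributions $u^*$ correspond to the unique solution of*
$$f_s=\alpha_sE_s[t_s+f_{s-1}\mid C_s]+(1-\alpha_s)E_{s+1}[f_{s+1}-t_{s+1}\mid C_s],\qquad 1\le s<M. \tag{7}$$
4. *Iterating (7) converges geometrically in $L^2$, with a contraction factor depending only on $p$. Under equal allocation, the factor is at most $\cos(\pi/M)$.*

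The proof, in Appendix C, uses Vorob'ev's gluing of overlapping marginals [16].

In a SW-CRT without carryover, sequences $s$ and $s+1$ differ only in period $s$. Thus $C_s$ contains the outcomes from all other periods, *including later ones*, and each conditional expectation in (7) integrates out a single period. If only anticipation is excluded, $C_s$ reduces to the pre-crossover history, which is the case studied in [8].

### 4.4 Gaussian mixed effects laws

We next evaluate the bound at laws of the form
$$Y_{jk}(z)=m_j(B)+z\,\delta_j(B)+b_j+e_{jk}. \tag{8}$$
Given $B$, the vector $b$ is centered Gaussian and the $e_{jk}$ are independent $N(0,\sigma_e^2)$ variables, independent of $b$. We assume that $\sigma_e^2>0$, that the sizes $K_j\ge1$, the weights $w$ and $\operatorname{Cov}(b\mid B)$ are bounded, and that $m,\delta$ are square-integrable. The statistical model remains unrestricted.

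Let $\Omega(B)=\operatorname{Cov}(b\mid B)+\sigma_e^2\operatorname{diag}(1/K_j)$ and $W=\Omega^{-1}$. Set $\lambda=H^{-1}w$ on $\mathcal J$, and $\lambda=0$ elsewhere.

**Proposition 4.** *For the estimand (2), at any law (8),*
$$u_s^*=\frac{p_s}{E[w'\mathbf 1]}\Big[w'(\delta-\theta\mathbf 1)+\lambda'\operatorname{diag}(X_s-\pi)W\{\bar Y^{(s)}-m-X_s\circ\delta\}\Big],$$
$$V(P)=\frac{E[w'H^{-1}w]+E[\{w'(\delta-\theta\mathbf 1)\}^2]}{(E[w'\mathbf 1])^2}. \tag{9}$$

The proof is in Appendix D. The mixed effects model uses $\lambda=\mathbf 1$ and targets the weights $H\mathbf 1$. The efficient estimator inverts this relation. By (4), the equation $\sum_s\mathbb P_su_s^*=0$ remains unbiased for (2) under *every* law, for any fixed working choices of $m$, $\delta$ and $\Omega$ that make it integrable. It therefore gives a low-dimensional alternative to (6).

### 4.5 Structured treatment effects

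Constant and duration-specific models for cluster-average effects [17] impose $\mu=L\xi$, where $L$ is a known matrix of full column rank. Define the matrix $\mathbf V$ by letting $x'\mathbf Vx$ be the bound (5) for $x'\mu$. Define $\hat{\mathbf V}$ from (6) in the same way.

**Proposition 5.** *Suppose $\mu=L\xi$ and $\mathbf V$ is nonsingular. For a linear combination $y'\xi$, Proposition 1 holds over the laws satisfying this restriction, with bound $y'(L'\mathbf V^{-1}L)^{-1}y$. The estimator*
$$\hat\xi=(L'\hat{\mathbf V}^{-1}L)^{-1}L'\hat{\mathbf V}^{-1}\hat\mu$$
*is asymptotically normal with covariance $(L'\mathbf V^{-1}L)^{-1}$.*

The proof is in Appendix E.

## 5 A Numerical Study

All values in this section are computed from exact asymptotic formulas, derived in Appendix F.

### 5.1 The cost of robustness

Consider the standard SW-CRT with equal allocation and no carryover. In (8), let $m$ be nonrandom and let the treatment effect be constant. Let $b_j$ be the sum of a cluster effect with variance $\tau^2$ and an independent cluster-period effect. With a common size $K$ across a cluster's periods,
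$$\Omega=\sigma^2\mathrm{Id}+\tau^2\mathbf 1\mathbf 1',$$
where $\sigma^2$ is the cluster-period variance plus $\sigma_e^2/K$.

Let $V_{\rm ME}$ be the asymptotic variance of the correctly specified mixed effects estimator. Put
$$\ell_M=\sum_{j=1}^{M-1}\frac1j,\qquad r_M=\frac{(M+1)\ell_M}{3(M-1)}.$$

**Proposition 6.** *For the iATE:*

1. *If all cells have the same size, then $1\le V/V_{\rm ME}\le r_M$. The upper bound is attained at $\tau=0$.*
2. *Suppose sizes vary between clusters but not between periods, and there is no cluster-period effect. Then $1\le V/V_{\rm ME}\le 9r_M/8$ for every bounded size distribution.*
3. *With a common cell size, let $V_0$ be the smallest variance of the average of within-period differences in means, adjusted by arbitrary functions of $B$ and the period-$0$ outcomes. Then*
$$\frac{V_0}{V}\ \ge\ \frac{\tau^2}{\sigma^2+\tau^2}\cdot\frac{3(M-1)^2}{4M\ell_M}.$$

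For fixed $\tau>0$, the last ratio grows at least as fast as a multiple of $M/\log M$. It applies to the estimators of [3,4] when their covariates come from $B$ and period $0$. Table 2 illustrates the comparison.

**Table 2.** Asymptotic variance relative to $V_{\rm ME}$, with a common cell size and $\tau^2=2\sigma^2$. The last row holds for all variance components.

| Estimator | $M=3$ | $M=5$ | $M=10$ |
|---|---|---|---|
| Unadjusted within-period | 2.667 | 3.739 | 6.440 |
| Optimally baseline-adjusted | 1.333 | 1.674 | 2.581 |
| Efficient | 1 | at most 1.042 | at most 1.153 |

### 5.2 Gains outside the Gaussian model

Take $M=2$, equal allocation, and one individual per cell. For independent standard normal variables $Z$ and $e$, let
$$Y_0(0)=0,\qquad Y_1(z)=z\delta+Z^2+\varepsilon e,\qquad Y_2(1)=Z.$$
By Proposition 3, a regular estimator with contributions has variance $4\operatorname{Var}\{Z^2+\varepsilon e-f(Z)\}$ for some $f$. Hence $V=4\varepsilon^2$.

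Estimators that are asymptotically linear in the outcomes, or that adjust only for earlier data, have $f$ affine. Their variance is at least $4(2+\varepsilon^2)$. The improvement over these classes, which contain the methods of [3–8], is therefore unbounded as $\varepsilon\to0$.

## 6 Discussion

The bound (5) identifies all the information that the potential outcomes model supplies beyond the Horvitz–Thompson estimator. That information lies in the distributions that pairs of sequences share. In a SW-CRT, adjacent pairs suffice.

The gains from later outcomes rely on the assumed exposure structure. If effects may depend on exposure time, the labels should reflect this. The same results then apply with fewer shared variables.

There are several limitations. The number of periods is fixed, sizes are unaffected by treatment, and we do not model subsampling or covariate-dependent allocation. The guarantees are asymptotic in the number of clusters, and we have not studied small-sample performance. With few clusters, the estimating equation of Section 4.4 is a more natural starting point than a long list of contrasts. Finally, the minimax result holds for every design, but we prove the convolution theorem at every individual law only for interval designs.

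### 6.1 Conclusion

The efficiency bound for longitudinal cluster randomized trials with informative sizes is given by (5), and (6) attains it under finite variance alone. In the stepped wedge settings of Proposition 6, consistency for a prespecified estimand is compatible with nearly the precision of a correctly specified mixed effects model.

## Appendix A. Proof of Proposition 1

Let $\mathcal H$ be the Hilbert space of vectors $u$ with $u_s\in L^2(P_s)$, where functions differing by constants are identified. Its inner product is $\langle u,v\rangle=\sum_s\operatorname{Cov}_s(u_s,v_s)/p_s$. For $Q$ compatible with $P$, define
$$\mathcal K_Q=\Big\{\zeta\in\mathcal H:\ \sum_s\zeta_s(O_s)\text{ is $Q$-almost surely constant}\Big\},\qquad V_Q=\min_{\zeta\in\mathcal K_Q}\|t-\zeta\|_P^2 .$$
The subspace $\mathcal K_Q$ is closed and contains all contrasts.

### A.1 The bound along paths through a given $Q$

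We use the convolution and minimax theorems [18, Theorems 3.11.2 and 3.11.5] in the following form. Suppose experiments are indexed by a linear subspace $\mathcal T$ of a Hilbert space. Suppose their log likelihood ratios against $v=0$ are $\Delta_{I,v}-\|v\|^2/2$, where under $v=0$ the $\Delta_{I,v}$ converge jointly to centered normal variables with covariances $\langle v,v'\rangle$. Suppose also that $\sqrt I\{\theta_I(v)-\theta_I(0)\}\to\langle t,v\rangle$.

Let $\varsigma^2$ be the squared norm of the projection of $t$ on the closure of $\mathcal T$. Then every regular estimator has a limit law that is a convolution with $N(0,\varsigma^2)$. Moreover, for any estimators,
$$\sup_{\mathcal F\subset\mathcal T\text{ finite}}\ \liminf_I\ \max_{v\in\mathcal F}E_v\min\{I(\tilde\theta-\theta_I(v))^2,c\}\ge E\min\{\varsigma^2Z^2,c\}.$$

**Lemma 1.** *These conclusions hold along the paths $(1+h/\sqrt I)Q$, with $\varsigma^2=V_Q$.*

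*Proof.* Put $h_s=E_Q[h\mid O_s]$ and $v(h)=(p_sh_s)_s$. The observed laws along the path are $(1+h_s/\sqrt I)P_s$. Since $h_s$ is bounded and centered, the log likelihood ratio is
$$\sqrt I\sum_sp_s\mathbb P_sh_s-\tfrac12\sum_sp_sP_sh_s^2+o_P(1).$$
This has the required form, because $\|v(h)\|^2=\sum_sp_sP_sh_s^2$.

For any $u\in\mathcal H$,
$$\langle u,v(h)\rangle=E_Q\Big[h\sum_su_s\Big]. \tag{10}$$
Taking $u=t$ shows that the derivative of $\theta$ is $\langle t,v(h)\rangle$. Equation (10) also shows that the orthogonal complement of $\mathcal T=\{v(h)\}$ is $\mathcal K_Q$. The projection of $t$ on the closure of $\mathcal T$ therefore has squared norm $V_Q$. ∎

### A.2 Assembling contrasts

**Lemma 2.** *Suppose $\zeta_s=\sum_{A\subseteq A_s}\zeta_{s,A}$, where $\zeta_{s,A}$ is a square-integrable function of $(B,Y_A)$. If $\sum_{s:A\subseteq A_s}\zeta_{s,A}=0$ almost surely for every $A$, then $\zeta$ is a contrast.*

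*Proof.* Fix a set $A$ contained in some $A_s$, and let $r$ be the first such sequence. For every $s>r$ with $A\subseteq A_s$, add $-\zeta_{s,A}$ to $f_{rs}$. This is a function of $C_{rs}$. These terms contribute $\zeta_{s,A}$ to $(Df)_s$ for $s>r$, and $-\sum_{s>r}\zeta_{s,A}=\zeta_{r,A}$ to $(Df)_r$. Sum over $A$. ∎

### A.3 A contamination that preserves the estimand

Let $Q$ be compatible with $P$, and let $U\sim Q$. Given $B$, let $Y'_{\mathcal A}$ be an independent copy of $Y_{\mathcal A}$. For $A\subseteq\mathcal A$, put
$$U^A=(B,Y_A,Y'_{\mathcal A\setminus A}).$$
Let $\nu$ be the average of the laws of $U^A$ over all subsets $A$. For $0<\epsilon<1$, define $Q^\epsilon=(1-\epsilon)Q+\epsilon\nu$, with observed laws $P^\epsilon$.

Each pair $(B,Y_a)$ has the same law under $Q^\epsilon$ and $Q$. Hence $\mu$, $t$ and the moments of each $\phi_a$ are unchanged.

**Lemma 3.** $V_{Q^\epsilon}\ge(1-\epsilon)V(P)$.

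*Proof.* Take $\zeta\in\mathcal K_{Q^\epsilon}$, and shift one component so that $\sum_s\zeta_s=0$ almost surely under $Q^\epsilon$. Regard $\zeta_s$ as a function of the complete data.

The law of each $U^A$ is bounded by a multiple of $Q^\epsilon$. Therefore $\zeta_s(U^A)$ is square-integrable, and $\sum_s\zeta_s(U^A)=0$ almost surely. Define
$$\Phi_s(A)=E[\zeta_s(U^A)\mid U].$$
This is a square-integrable function of $(B,Y_{A\cap A_s})$, and
$$\Phi_s(A)=\Phi_s(A\cap A_s),\qquad\Phi_s(\mathcal A)=\zeta_s(U),\qquad\sum_s\Phi_s(A)=0.$$
Now put
$$\zeta_{s,A}=\sum_{A'\subseteq A}(-1)^{|A\setminus A'|}\Phi_s(A').$$
If some $a\in A$ lies outside $A_s$, the terms for $A'$ and $A'\cup\{a\}$ cancel, so $\zeta_{s,A}=0$. Möbius inversion gives $\sum_A\zeta_{s,A}=\zeta_s(U)$. Also $\sum_s\zeta_{s,A}=0$. Lemma 2 now shows that $\zeta=Df$ under $Q$, with $f$ square-integrable under $P$.

The variance under a mixture is at least the weight of one component times the variance under that component. Consequently,
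$$\|t-\zeta\|^2_{P^\epsilon}\ge(1-\epsilon)\|t-Df\|_P^2\ge(1-\epsilon)V(P).\qquad∎$$

### A.4 Completion of the proof

Since $|T_s|^2$ is integrable under both $Q$ and $\nu$, we have $P^\epsilon\in\mathcal N_{\eta/2}(P)$ for small $\epsilon$. Any finite collection of paths $(1+h/\sqrt I)Q^\epsilon$ then has observed laws in $\mathcal N_\eta(P)$ for large $I$. Lemmas 1 and 3 give
$$\liminf_IR_I(\tilde\theta;\eta,c)\ge E\min\{(1-\epsilon)V(P)Z^2,c\}.$$
Let $\epsilon\downarrow0$. ∎

## Appendix B. Proof of Proposition 2

### B.1 A uniform expansion

Work under any $P'\in\mathcal N_\eta(P)$. The second moments of $T_s$ are bounded on this set, and the constants $C$ below are uniform over it. Matrix norms are Frobenius norms, and we may assume $\kappa\le1$.

Let $G$ and $\Gamma$ be the population versions of $\hat G$ and $\hat\Gamma$, and let $\beta=(G+\kappa\,\mathrm{Id})^{-1}\Gamma$. For $x\in\mathbb R^q$, the vector $\beta x$ minimizes $\|x'T-b'g\|_{P'}^2+\kappa|b|^2$ over $b\in\mathbb R^N$. Thus, for every such $b$,
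$$\|x'(T-\beta'g)\|_{P'}^2+\kappa|\beta x|^2\le\|x'T-b'g\|_{P'}^2+\kappa|b|^2. \tag{11}$$
Taking $b=0$ shows that $|\beta|^2\le C/\kappa$, and that each component of $T-\beta'g$ has bounded norm.

The entries of $g_s$ are bounded by one, so entrywise variance bounds give
$$E|\hat G-G|^2\le CN^2/I,\qquad E|\hat\Gamma-\Gamma|^2\le CN/I.$$
Since $\hat G$ is positive semidefinite and
$$\hat\beta-\beta=(\hat G+\kappa\,\mathrm{Id})^{-1}\{\hat\Gamma-\Gamma-(\hat G-G)\beta\},$$
we obtain
$$E|\hat\beta-\beta|^2\le CN^2/(\kappa^3I). \tag{12}$$

Contrasts satisfy $\sum_sP'_sg_s=0$, so $E|\sum_s\mathbb P_sg_s|^2\le CN/I$. We can therefore write
$$\hat\mu-\mu(P')=\sum_s(\mathbb P_s-P'_s)(T_s-\beta'g_s)+\mathrm{Rem},\qquad\mathrm{Rem}=-(\hat\beta-\beta)'\sum_s\mathbb P_sg_s.$$
By Cauchy–Schwarz and (12),
$$\sqrt I\,E|\mathrm{Rem}|\le C\{N^3/(\kappa^3I)\}^{1/2}\to0 .$$
In particular, $\hat\mu-\mu(P')=O_P(I^{-1/2})$ uniformly.

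We have $|\mu(P')-\mu(P)|\le\eta$, and $\nabla F$ is uniformly continuous near $\mu(P)$. Hence, for small $\eta$ and with $x=\nabla F(\mu(P'))$,
$$\hat\theta-\theta(P')=\sum_s(\mathbb P_s-P'_s)\,x'(T_s-\beta'g_s)+o_P(I^{-1/2}), \tag{13}$$
uniformly on $\mathcal N_\eta(P)$.

### B.2 Part 1

Take $P'=P$. Apply (11) to fixed, finitely supported vectors $b$. Since the span of the listed contrasts is dense, $\|x'(T-\beta'g)\|_P^2\to V(P)$. By Pythagoras,
$$\|x'(T-\beta'g)-u^*\|_P^2=\|x'(T-\beta'g)\|_P^2-V(P)\to0.$$
We may thus replace the summands in (13) by $u_s^*$. The central limit theorem gives asymptotic normality.

For the variance, let $S=\sum_s\operatorname{Cov}_s(T_s)/p_s$, with empirical version $\hat S$, and let $\hat x=\nabla F(\hat\mu)$. The ridge equations give
$$\hat V=\hat x'(\hat S-\hat\beta'\hat\Gamma-\kappa\hat\beta'\hat\beta)\hat x,\qquad\|x'(T-\beta'g)\|_P^2=x'(S-\beta'\Gamma-\kappa\beta'\beta)x.$$
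The matrix in the second expression is bounded, by (11). The law of large numbers gives $\hat S\to S$, and $\hat x\to x$ in probability. Since $|\hat\Gamma|=O_P(\sqrt N)$, the bounds in B.1 give
$$|\hat\beta'\hat\Gamma-\beta'\Gamma|\le|\hat\beta-\beta||\hat\Gamma|+|\beta||\hat\Gamma-\Gamma|=o_P(1),$$
$$\kappa|\hat\beta'\hat\beta-\beta'\beta|\le\kappa|\hat\beta-\beta|(|\hat\beta|+|\beta|)=o_P(1).$$
Hence $\hat V\to V(P)$.

### B.3 Part 2

The truncated squared loss is bounded and Lipschitz, so the remainder in (13) is uniformly negligible. By (11), for each fixed finitely supported $b$,
$$\limsup_IR_I(\hat\theta;\eta,c)\le\sup_{P'\in\mathcal N_\eta(P)}\|\nabla F(\mu(P'))'T-b'g\|_{P'}^2 .$$
The function $b'g$ is bounded. By the definition of $\mathcal N_\eta$, the right side therefore tends to $\|t-b'g\|_P^2$ as $\eta\downarrow0$. Take the infimum over $b$. ∎

## Appendix C. Proof of Proposition 3

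### C.1 Gluing the observed laws

Draw $O_1$ from $P_1$. Given $O_1,\dots,O_s$, draw the outcomes with labels in $A_{s+1}\setminus A_s$ from $P_{s+1}(\cdot\mid C_s)$. By the interval property, none of these outcomes has been drawn before.

The laws $P_s$ and $P_{s+1}$ agree on $C_s$, so induction gives $O_s\sim P_s$ for every $s$. We have thus constructed a compatible law $Q^\circ$. Under it, the conditional law of $(O_{s+1},\dots,O_M)$ given $(O_1,\dots,O_s)$ depends only on $C_s$.

Take $\zeta\in\mathcal K_{Q^\circ}$ with centered components, and put
$$f_s=\sum_{r\le s}\zeta_r=-\sum_{r>s}\zeta_r .$$
Condition on $(O_1,\dots,O_s)$. The first expression is unchanged, and the second becomes a function of $C_s$. Hence $f_s\in L^2(C_s)$ and $\zeta_s=f_s-f_{s-1}$, with $f_0=f_M=0$.

Conversely, every contrast belongs to $\mathcal K_{Q^\circ}$. Therefore $\mathcal K_{Q^\circ}$, the space of all contrasts, and the space of adjacent contrasts coincide. In particular, $V_{Q^\circ}=V(P)$.

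### C.2 Parts 1 and 2

By Le Cam's third lemma, an estimator with contributions $u$ has asymptotic bias $\langle u-t,v(h)\rangle$ along a path. By (10), it is regular if and only if $t-u\in\mathcal K_Q$ for every compatible $Q$.

Taking $Q=Q^\circ$ proves necessity in part 1. Sufficiency holds because contrasts lie in every $\mathcal K_Q$. Part 2 follows from Lemma 1 at $Q^\circ$, together with Proposition 2 and part 1.

### C.3 Parts 3 and 4

The centered residual $u_s=t_s-f_s+f_{s-1}$ is orthogonal to all adjacent contrasts exactly when
$$E_s[u_s\mid C_s]/p_s=E_{s+1}[u_{s+1}\mid C_s]/p_{s+1},\qquad1\le s<M.$$
Rearranging gives (7).

Consider the difference $d$ between two inputs to the right side of (7). By Jensen's inequality, the $s$-th outputs differ in $L^2$ by at most
$$\alpha_s\|d_{s-1}\|_2+(1-\alpha_s)\|d_{s+1}\|_2 .$$
Let $\mathsf R$ be the $(M-1)\times(M-1)$ matrix with entries $\mathsf R_{s,s-1}=\alpha_s$ and $\mathsf R_{s,s+1}=1-\alpha_s$, and zeros elsewhere. It is the transition matrix of a random walk killed at $0$ and $M$, so its spectral radius $\rho$ is less than one.

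With $\omega_s=1/p_s+1/p_{s+1}$, we have $\omega_s\mathsf R_{s,s+1}=\omega_{s+1}\mathsf R_{s+1,s}$. Thus $\mathsf R$ is self-adjoint for the weights $\omega$, and its weighted norm is $\rho$.

It follows that (7) is a contraction with factor $\rho$ in the norm $(\sum_s\omega_sEf_s^2)^{1/2}$. It preserves centering, so its unique fixed point is centered and gives $u^*$. Under equal allocation, the eigenvalues of $\mathsf R$ are $\cos(k\pi/M)$ for $1\le k<M$. ∎

## Appendix D. Proof of Proposition 4

Rescale $w$ so that $E[w'\mathbf 1]=1$, and let $u$ denote the proposed expression. The assumptions make $\lambda$ and $W$ bounded.

**The implied estimand.** By (4) and $H\lambda=w$,
$$\sum_su_s=w'\{\bar Y(1)-\bar Y(0)-\theta\mathbf 1\}=\sum_st_s,$$
identically in the potential outcomes. Each $t_s-u_s$ is a square-integrable function of $B$ plus a linear combination of observed cell means, with bounded coefficients depending on $B$. The identity shows that these terms sum to zero over the sequences, label by label. By Lemma 2, $t-u$ is a contrast.

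**Orthogonality.** Under (8), the residual vector $R=\bar Y^{(s)}-m-X_s\circ\delta$ equals $b+\bar e$ in every sequence, and each $u_s$ is centered. For a contrast whose only nonzero component is $f_{rs}$,
$$\langle u,Df\rangle=E\Big[f_{rs}\sum_j(X_{rj}-X_{sj})\lambda_j(WR)_j\Big].$$
If $X_{rj}\ne X_{sj}$, then $C_{rs}$ is determined by $B$ and the variables $b_l+e_{lk}$ with $l\ne j$. For those variables,
$$\operatorname{Cov}\{(WR)_j,\ b_l+e_{lk}\mid B\}=(W\Omega)_{jl}=0 .$$
Conditional Gaussianity gives $E[(WR)_j\mid C_{rs}]=0$. Thus $u$ is orthogonal to every contrast, and $u=u^*$.

**The variance.** The two terms in $u_s$ are uncorrelated, because $E[R\mid B]=0$. Also,
$$\sum_sp_s\,\lambda'\operatorname{diag}(X_s-\pi)W\Omega W\operatorname{diag}(X_s-\pi)\lambda=\lambda'H\lambda=w'H^{-1}w.$$
This proves (9). ∎

## Appendix E. Proof of Proposition 5

Choose $x_0$ with $L'x_0=y$, so that $y'\xi=x_0'\mu$. Work at $Q^\epsilon$, which satisfies the restriction because it has the same $\mu$.

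Since $\mu$ is linear in the law, a path stays in the restricted model exactly when $\langle n'T,v(h)\rangle=0$ for all $n$ with $L'n=0$. Let $\mathcal T_0\subseteq\mathcal T$ be the corresponding subspace. A linear functional that vanishes on the common kernel of finitely many others is a linear combination of them. Hence
$$\mathcal T_0^\perp=\mathcal K_{Q^\epsilon}+\{n'T:L'n=0\}.$$

The bound along these paths is the squared distance from $x_0'T$ to $\mathcal T_0^\perp$. Applying Lemma 3 to each $x'\mu$ shows that this is at least
$$(1-\epsilon)\min_{x:L'x=y}x'\mathbf Vx=(1-\epsilon)\,y'(L'\mathbf V^{-1}L)^{-1}y.$$
Conclude as in A.4.

Proposition 2, applied to all linear $F$, gives $\sqrt I(\hat\mu-\mu)\to N(0,\mathbf V)$ and $\hat{\mathbf V}\to\mathbf V$. Slutsky's lemma gives the limit of $\hat\xi$. ∎

## Appendix F. Proof of Proposition 6

For $1\le j,l<M$, we have $\pi_j=j/M$ and $\Sigma_{jl}=\min(j,l)/M-jl/M^2$. Restrict $\Sigma$ to these periods, and let $\Delta$ be its diagonal part. Direct summation gives
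$$\Sigma\mathbf 1=\tfrac M2\Delta\mathbf 1,\qquad\operatorname{tr}\Delta=\frac{M^2-1}{6M},\qquad\operatorname{tr}\Delta^{-1}=2M\ell_M .$$
Hence $r_M=\operatorname{tr}\Delta\cdot\operatorname{tr}\Delta^{-1}/(M-1)^2$.

The matrix $\Delta^{-1}\Sigma$ is nonnegative with all row sums equal to $M/2$. Its eigenvalues are thus at most $M/2$, and so $\Sigma\preceq(M/2)\Delta$.

Put $\gamma=\tau^2/\{\sigma^2+(M+1)\tau^2\}$ and $\chi=1-\gamma M/2\in(1/2,1]$. Then $W=\sigma^{-2}(\mathrm{Id}-\gamma\mathbf 1\mathbf 1')$, and
$$H=\sigma^{-2}(\Delta-\gamma\Sigma)\succeq\sigma^{-2}\chi\Delta,\qquad\mathbf 1'H\mathbf 1=\sigma^{-2}\chi\operatorname{tr}\Delta .$$
Therefore
$$\frac{\mathbf 1'H^{-1}\mathbf 1}{(M-1)^2}\le\frac{r_M}{\mathbf 1'H\mathbf 1}, \tag{14}$$
with equality when $\tau=0$.

After eliminating the period effects, the generalized least squares information is $\sum_sp_sE[(X_s-\pi)'W(X_s-\pi)]=E[\mathbf 1'H\mathbf 1]$. Thus $V_{\rm ME}=1/E[\mathbf 1'H\mathbf 1]$.

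**Parts 1 and 2.** The second term in the numerator of (9) vanishes. Cauchy–Schwarz gives
$$(E[w'\mathbf 1])^2\le E[w'H^{-1}w]\,E[\mathbf 1'H\mathbf 1],$$
so $V\ge V_{\rm ME}$. With a common size, (14) completes part 1.

In part 2, $w=K\mathbf 1$ and $\sigma^2=\sigma_e^2/K$. Then (14) gives
$$\frac V{V_{\rm ME}}\le r_M\,\frac{E[K/\chi]\,E[K\chi]}{(EK)^2}.$$
For $\chi\in[1/2,1]$, we have $1/\chi+2\chi\le3$. Under the size-biased law, with expectation $E^*$, it follows that
$$2E^*[1/\chi]\,E^*[\chi]\le(3/2)^2.$$
The last fraction is therefore at most $9/8$. This is the Kantorovich inequality.

**Part 3.** The estimators in question have contributions
$$u_s=\frac{p_s}{M-1}(X_s-\pi)'\Delta^{-1}\bar Y^{(s)}+\psi_s(B,Y_0),$$
with vectors restricted to periods $1,\dots,M-1$. Given $(B,Y_0)$, these cell means have covariance $\sigma^2\mathrm{Id}+\tilde\tau^2\mathbf 1\mathbf 1'$, where $\tilde\tau^2=\tau^2\sigma^2/(\sigma^2+\tau^2)$.

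The best adjustment removes the conditional mean. Up to constants, that adjustment sums to zero over the sequences, so it preserves the estimand. Hence
$$V_0=\frac{\sigma^2\operatorname{tr}\Delta^{-1}+\tilde\tau^2q_M}{(M-1)^2},\qquad q_M=\mathbf 1'\Delta^{-1}\Sigma\Delta^{-1}\mathbf 1. \tag{15}$$
Cauchy–Schwarz in the inner product defined by $\Sigma$ gives
$$q_M\ge\frac{(\mathbf 1'\Delta^{-1}\Sigma\mathbf 1)^2}{\mathbf 1'\Sigma\mathbf 1}=\frac{3M^2(M-1)}{M+1},$$
so $V_0\ge3\tilde\tau^2$. On the other hand, $H\succeq\Delta/(2\sigma^2)$ gives $V\le4\sigma^2M\ell_M/(M-1)^2$. Dividing proves part 3. ∎

**Table 2.** The unadjusted variance is (15) with $\tau^2$ in place of $\tilde\tau^2$. For $M=3,5,10$, the values of $q_M$ are $13.5$, $50.347$ and $251.374$. When $\tau^2=2\sigma^2$, we have
$$V_{\rm ME}=\frac{6\sigma^2M(2M+3)}{(M^2-1)(M+3)}.$$
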